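# Auslander–Reiten triangles and Poincaré duality: a proof by sorting cells

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jørgensen proved that a simply connected space with finite-dimensional cohomology has Poincaré duality if and only if the compact derived categories of its cochain algebra have Auslander–Reiten triangles. We give a short proof. The harder implication uses one Auslander–Reiten triangle and a finite sorting argument. It needs no minimal models, minimal resolutions, Gorenstein conditions or Serre functors, and it does not use simple connectivity. An appendix recovers Jørgensen's computations for spheres from the Jordan normal form.

## 1. Introduction

### The theorem

Let $k$ be any field and put $D=\operatorname{Hom}_k(-,k)$. For a DG $k$-algebra $R$, let $\mathsf D^c(R)$ be the category of compact objects in the derived category $\mathsf D(R)$ of left DG modules.

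A distinguished triangle $M\to N\to P\xrightarrow{\pi}\Sigma M$ in $\mathsf D^c(R)$ is an *Auslander–Reiten (AR) triangle ending in $P$* if:

- $M$ and $P$ are indecomposable;
- $\pi\neq0$;
- every morphism $Y\to P$ in $\mathsf D^c(R)$ that is not a retraction factors through $N\to P$.

The category *has AR triangles* if one ends in every indecomposable object.

Let $A=A^0\oplus\dots\oplus A^d$ be a finite-dimensional graded algebra with $A^0=k$ and $A^d\ne0$. It has *Poincaré duality* if $\dim A^d=1$ and all the multiplication pairings $A^i\times A^{d-i}\to A^d$ are perfect. Equivalently, $DA\cong\Sigma^dA$ as left and as right graded $A$-modules, which is the formulation in [J1].

**Theorem.** *Let $R$ be a DG $k$-algebra whose cohomology $A=H^*(R)$ satisfies $\dim_kA<\infty$, $A^{<0}=0$ and $A^0=k$. The following are equivalent.*

1. *$A$ has Poincaré duality.*
2. *Both $\mathsf D^c(R)$ and $\mathsf D^c(R^{\mathrm{op}})$ have AR triangles.*
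3. *$\mathsf D^c(R)$ has an AR triangle ending in $R$.*

The hypotheses concern only cohomology. The theorem therefore applies directly to the singular cochain algebra $R=C^*(X;k)$ of any path-connected space with $\dim_kH^*(X;k)<\infty$. For simply connected $X$, the equivalence (1)⇔(2) is Jørgensen's main theorem [J1, Theorem 6.3].

### Previous proofs

The original proof [J1, §§3–6] was streamlined in [J2, §§2–3], which is the simplest complete proof I know in the literature. It has three stages.

1. Replace the cochain algebra by a finite-dimensional model with $R^0=k$ and $R^1=0$.
2. Use Krause's results on AR triangles and pure-injective objects [Kr] to reduce the problem to compactness of $DR$ on both sides.
3. Show that this compactness is equivalent to Poincaré duality. This goes through $\operatorname{RHom}_R(k,R)$, minimal semi-free resolutions, degree formulas for derived tensor products and an Eilenberg–Moore spectral sequence.

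Schmidt [Sm, §§2–3] carries out the second stage using the theorem of Reiten and Van den Bergh [RV] on Serre functors, and quotes [J1] for the third. The third stage could also be shortened by quoting the amplitude formula of Frankild and Jørgensen [FJ, §4]. That moves the work into the formula, whose proof uses $R^1=0$, semi-free resolutions and Betti numbers.

### What is new

The new contribution is a direct proof of the harder implication, (3)⇒(1), in §§3–4. It bypasses all three stages and takes place entirely inside $\mathsf D^c(R)$. The modules $k$ and $DR$ do not occur in it. The argument also gives a stronger statement than [J1]: one triangle on one side suffices, and $A^1$ may be non-zero.

Several ideas have antecedents.

- Filtrations by shifts of $R$ in increasing order underlie the t-structures of Schnürer [Sn] and Keller–Nicolás [KN].
- Our one lemma plays the role of the amplitude results in [Sm, Proposition 3.11] and [FJ].
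- The two factorisation properties at the start of §4 are standard in AR theory [H], [RV].
- The easier implication (§5) is the usual Nakayama functor construction [H], [RV], [Sm]. Its passage from $DA\cong\Sigma^dA$ to $DR\cong\Sigma^dR$ by lifting a generator is also used in [T].

Everything we need from this list is proved below.

## 2. Conventions

Let $R$ be as in the theorem, and let $d$ be the top degree of $A$. Put $\mathsf T=\mathsf D^c(R)$ and $R_a=\Sigma^{-a}R$. Then
$$\operatorname{Hom}(R_a,Y)=H^a(Y),\qquad \operatorname{Hom}(R_a,R_b)=A^{a-b}.$$
Up to sign, composition of maps between the $R_a$ is multiplication in $A$. Since $A^{<0}=0$ and $A^0=k$,
$$\text{if }a\le b,\text{ every morphism }R_a\to R_b\text{ is zero or invertible.}\tag{$*$}$$

Besides the basic formalism of derived categories, we use three general facts.

- $\mathsf T$ is the smallest triangulated subcategory of $\mathsf D(R)$ that contains $R$ and is closed under retracts [Ke, Theorem 5.3].
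- Idempotents split in $\mathsf D(R)$ [BN, Proposition 3.2].
- For classes of objects $\mathcal U,\mathcal V$, let $\mathcal U*\mathcal V$ consist of the middle terms of triangles $U\to Y\to V\to\Sigma U$ with $U\in\mathcal U$ and $V\in\mathcal V$. By the octahedral axiom, $*$ is associative [BBD, Lemme 1.3.10].

By the first fact and $\dim A<\infty$, all Hom spaces in $\mathsf T$ are finite-dimensional. Hence every object is a finite sum of indecomposables. By the second fact, the endomorphism algebra of an indecomposable has no non-trivial idempotents. Being finite-dimensional, it is local.

For a word of integers $a_1,\dots,a_n$, write
$$[a_1,\dots,a_n]=\{R_{a_1}\}*\dots*\{R_{a_n}\},$$
taken to be closed under isomorphism. The empty word gives the zero objects. We say that an object of this class *has $n$ cells*.

Every object of $\mathsf T$ is a retract of an object with finitely many cells. Indeed, such retracts are closed under shifts and retracts. They are also closed under extensions, as one sees by adding complementary summands to the two ends of a triangle.

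Finally, call $\pi\colon P\to W$ an *AR map* if $P$ and $W$ are indecomposable in $\mathsf T$, $\pi\ne0$, and $\pi f=0$ for every non-retraction $f\colon Y\to P$ in $\mathsf T$. By the long exact Hom sequence, a triangle is an AR triangle exactly when its connecting morphism is an AR map.

## 3. The cell lemma

**Lemma.** *For every non-zero $W\in\mathsf T$ there are integers $a\le b$ and a morphism $p\colon W\to R_b$ such that $H^a(W)\neq0$ and*
$$H^{b+d}(p)\colon H^{b+d}(W)\longrightarrow H^{b+d}(R_b)=A^d$$
*is surjective.*

*Proof.* **Step 1. An object with $n$ cells lies in some $[a_1,\dots,a_m]$ with $m\le n$ and $a_1\le\dots\le a_m$.**

Suppose $u>v$, and consider a triangle $R_u\to E\to R_v\to R_{u-1}$. By $(*)$ its last map is invertible or zero, so $E=0$ or $E\cong R_v\oplus R_u$. By associativity, an adjacent pair of cells in the wrong order can therefore be deleted or swapped. Each such move shortens the word or reduces its number of inversions, so the process ends.

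**Step 2. If $Y\in[a_1,\dots,a_n]$ with all $a_j\le b$, then every non-zero $f\colon Y\to R_b$ is surjective on $H^{b+d}$.**

Use induction on $n$, the case $n=0$ being vacuous. Take a triangle
$$R_{a_1}\xrightarrow{e}Y\xrightarrow{q}Y'\to\Sigma R_{a_1},\qquad Y'\in[a_2,\dots,a_n].$$
If $fe\neq0$, then $fe$ is invertible by $(*)$, so $f$ is a retraction and we are done. Otherwise $f=f'q$ with $f'\ne0$. The map $H^{b+d}(f')$ is surjective by induction. The map $H^{b+d}(q)$ is surjective because
$$H^{b+d+1}(R_{a_1})=A^{d+1+(b-a_1)}=0.$$

**Step 3.** Choose $W\xrightarrow{s}Y\xrightarrow{r}W$ with $rs=1$, where $Y$ has the smallest possible number $n\geq1$ of cells. By Step 1 we may take $Y\in[a_1,\dots,a_n]$ with $a:=a_1\le\dots\le a_n=:b$. There are triangles
$$R_a\xrightarrow{e}Y\to Y'\to\Sigma R_a,\qquad Y''\to Y\xrightarrow{c}R_b\to\Sigma Y'',$$
in which $Y'$ and $Y''$ have $n-1$ cells.

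If $re=0$, then $r$ factors through $Y'$. If $cs=0$, then $s$ factors through $Y''$. Either would make $W$ a retract of an object with $n-1$ cells. Hence $re\ne0$, which gives $H^a(W)\ne0$, and $p:=cs\ne0$.

Since $(pr)s=p$, the map $pr\colon Y\to R_b$ is non-zero. By Step 2 it is surjective on $H^{b+d}$, and hence so is $p$. ∎

## 4. One AR triangle forces Poincaré duality

We prove (3)⇒(1). Let $w\colon R\to W$ be an AR map. It has two factorisation properties, for any $Y\in\mathsf T$.

**(E)** *If $g\colon R\to Y$ is non-zero, then $w=hg$ for some $h\colon Y\to W$.*

Take a triangle $F\xrightarrow{f}R\xrightarrow{g}Y\to\Sigma F$. Since $gf=0$ and $g\ne0$, the map $f$ is not a retraction. So $wf=0$, and $w$ factors through $g$.

**(L)** *If $g\colon Y\to W$ is non-zero, then $w=gh$ for some $h\colon R\to Y$.*

Take a triangle $Y\xrightarrow{g}W\xrightarrow{c}C\to\Sigma Y$. We must show $cw=0$. If not, (E) gives $w=ucw$ for some $u\colon C\to W$. Then $1-uc$ is a non-unit of the local ring $\operatorname{End}(W)$, so $uc$ is a unit. But $ucg=0$, contradicting $g\neq0$.

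Apply (L) to $Y=R_i$. If $H^i(W)\ne0$, then $\operatorname{Hom}(R,R_i)=A^{-i}$ is non-zero. For $i=0$, (L) says that $w$ is a scalar multiple of every non-zero element of $H^0(W)$. Thus
$$H^i(W)=0\ \text{ unless }-d\le i\le0,\qquad H^0(W)=kw.$$

Now take $a\le b$ and $p\colon W\to R_b$ from the lemma. Both $H^a(W)$ and $H^{b+d}(W)$ are non-zero, so
$$-d\le a\le b\le-d.$$
Hence $b=-d$, and $p$ maps $H^0(W)=kw$ onto $A^d$. In particular, $A^d$ is one-dimensional and $pw\ne0$.

Let $0\ne x\in A^i$, viewed as a morphism $R\to R_{-i}$. By (E), $w=h\circ x$ for some $h\colon R_{-i}\to W$. The element
$$y=ph\in\operatorname{Hom}(R_{-i},R_{-d})=A^{d-i}$$
satisfies $\pm xy=y\circ x=pw\ne0$. So multiplication embeds $A^i$ in $\operatorname{Hom}_k(A^{d-i},A^d)$ for every $i$. Comparing dimensions for $i$ and $d-i$ shows that these embeddings are bijective. This is Poincaré duality. ∎

## 5. Poincaré duality gives all AR triangles

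The implication (2)⇒(3) holds because $\operatorname{End}(R)=k$, so $R$ is indecomposable. It remains to prove (1)⇒(2). Condition (1) is unchanged on passing to $R^{\mathrm{op}}$, so it suffices to treat $\mathsf T$.

Define an exact functor $S\colon\mathsf T\to\mathsf D(R)$ by $SP=D\operatorname{RHom}_R(P,R)$. The natural map
$$\operatorname{RHom}_R(P,R)\otimes^{\mathbf L}_RY\longrightarrow\operatorname{RHom}_R(P,Y)$$
is invertible for $P=R$, and hence for all $P\in\mathsf T$. Apply $D$, use tensor–Hom adjunction and take $H^0$. This gives an isomorphism, natural in $Y$,
$$D\operatorname{Hom}(P,Y)\cong\operatorname{Hom}(Y,SP).\tag{$**$}$$

Assume (1). A non-zero $\varphi\in D(A^d)=H^{-d}(DR)$ defines a morphism $\Sigma^dR\to DR=SR$. On cohomology it sends $y$ to the functional $x\mapsto\pm\varphi(xy)$, so it is an isomorphism by Poincaré duality. Thus $SR\in\mathsf T$. Since $S$ is exact, $S(\mathsf T)\subseteq\mathsf T$.

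Let $P\in\mathsf T$ be indecomposable. Choose a non-zero functional $\lambda$ on the local algebra $\operatorname{End}(P)$ that vanishes on the non-units. Under $(**)$ it corresponds to a non-zero morphism $\pi\colon P\to SP$.

For $f\colon Y\to P$, naturality shows that $\pi f$ corresponds to the functional $g\mapsto\lambda(fg)$ on $\operatorname{Hom}(P,Y)$. If $f$ is not a retraction, then no $fg$ is a unit, and so $\pi f=0$.

Write $SP$ as a finite sum of indecomposables. Any non-zero component of $\pi$ is an AR map out of $P$. Completing it to a triangle gives an AR triangle ending in $P$. The theorem is proved. ∎

## Appendix. Spheres

The other main results of [J1] concern spheres and are proved there in characteristic zero [J1, §8]. For later treatments see [Sm] and [KYZ]. We recover them over any field.

**Proposition.** *Let $d\ge2$. The indecomposables of $\mathsf D^c(C^*(S^d;k))$ are, without repetition, objects $\Sigma^jZ_m$ with $j\in\mathbb Z$ and $m\ge0$. The cohomology of $Z_m$ is $k$ in degrees $-m(d-1)$ and $d$, and zero elsewhere. With $Z_{-1}=0$, the AR triangle ending in $Z_m$ is*
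$$\Sigma^{d-1}Z_m\to Z_{m+1}\oplus\Sigma^{d-1}Z_{m-1}\to Z_m\to\Sigma^dZ_m .$$
*The AR quiver has $d-1$ components, each isomorphic to $\mathbb ZA_\infty$.*

*Proof.* The algebra $C^*(S^d;k)$ is linked by quasi-isomorphisms to the normalised cochain algebra of the simplicial set $\Delta^d/\partial\Delta^d$. The latter is $R=k[t]/(t^2)$, with $|t|=d$ and zero differential. We work over $R$.

*Objects.* Let $V$ be a finite-dimensional graded vector space with an endomorphism $\theta$ of degree $1-d$. Let $M(V,\theta)=R\otimes_kV$, with $\partial v=t\,\theta(v)$ and $\partial(tv)=0$.

Every object of a sorted class $[a_1,\dots,a_n]$ has this form, with a basis of $V$ in degrees $a_1,\dots,a_n$. Indeed, by induction it is the cone on a cocycle of degree $a_n+1$ in some $M(V',\theta')$, where $V'$ lies in degrees $\le a_n$. Such a cocycle belongs to $tV'$.

The operator $\theta$ is nilpotent and homogeneous, so it has a homogeneous Jordan basis. Hence $M(V,\theta)$ is a sum of shifts of the modules $Z_m$ defined by the chains
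$$e_0\mapsto e_1\mapsto\dots\mapsto e_m\mapsto0,\qquad |e_i|=-i(d-1).$$
The cohomology of $Z_m$ has basis $e_m,\,te_0$. By the lemma, every non-zero compact object has cohomology of dimension at least two, so $Z_m$ is indecomposable. Step 1 and the Krull–Schmidt theorem now give the list of indecomposables. In particular, a compact object with two-dimensional cohomology is determined by its graded cohomology.

*Triangles.* Since $R_i\cong SR_{i+d}$, two applications of $(**)$ give
$$H^i(SP)\cong D\operatorname{Hom}(P,R_i)\cong H^{i+d}(P).$$
Therefore $SZ_m\cong\Sigma^dZ_m$. The cells of $Z_m$ give the bound
$$\dim\operatorname{End}(Z_m)\le\sum_{i=0}^m\dim H^{-i(d-1)}(Z_m)=1.$$
So by §5, every non-zero morphism $Z_m\to\Sigma^dZ_m$ is an AR map.

Define $N=M(V,\theta)$ on a basis $e_0,\dots,e_m,f_0,\dots,f_m$, with $|f_i|=|e_i|+1-d$, by
$$e_0\mapsto\dots\mapsto e_m\mapsto f_m,\qquad f_0\mapsto\dots\mapsto f_m\mapsto0 .$$
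The $f_i$ generate a submodule isomorphic to $\Sigma^{d-1}Z_m$, with quotient $Z_m$. The Jordan chains of $\theta$ are $(e_0,\dots,e_m,f_m)$ and $(f_i-e_{i+1})_{0\le i<m}$. Hence $N\cong Z_{m+1}\oplus\Sigma^{d-1}Z_{m-1}$. By Krull–Schmidt the resulting triangle does not split, so it is an AR triangle.

*Quiver.* An AR triangle is determined by its end term $P$, and the arrows into $P$ come exactly from the indecomposable summands of its middle term [H, Proposition 3.5]. So the arrows into $\Sigma^jZ_m$ come from $\Sigma^jZ_{m+1}$ and, if $m\ge1$, from $\Sigma^{j+d-1}Z_{m-1}$. Each residue class of $j$ modulo $d-1$ therefore gives one component $\mathbb ZA_\infty$. ∎

## References

[BBD] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).

[BN] M. Bökstedt, A. Neeman, *Homotopy limits in triangulated categories*, Compositio Math. 86 (1993), 209–234.

[FJ] A. J. Frankild, P. Jørgensen, *Homological properties of cochain Differential Graded algebras*, arXiv:0801.1581.

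[H] D. Happel, *On the derived category of a finite-dimensional algebra*, Comment. Math. Helv. 62 (1987), 339–389.

[J1] P. Jørgensen, *Auslander–Reiten triangles and quivers over topological spaces*, arXiv:math/0304079. Published as *Auslander–Reiten theory over topological spaces*, Comment. Math. Helv. 79 (2004), 160–182. Numbering follows the arXiv version.

[J2] P. Jørgensen, *Calabi–Yau categories and Poincaré duality spaces*, in: Trends in Representation Theory of Algebras and Related Topics, EMS, 2008; arXiv:0801.2052.

[Ke] B. Keller, *Deriving DG categories*, Ann. Sci. École Norm. Sup. (4) 27 (1994), 63–102.

[KN] B. Keller, P. Nicolás, *Weight structures and simple dg modules for positive dg algebras*, arXiv:1009.5904.

[KYZ] B. Keller, D. Yang, G. Zhou, *The Hall algebra of a spherical object*, J. London Math. Soc. (2) 80 (2009), 771–784.

[Kr] H. Krause, *Auslander–Reiten triangles and a theorem of Zimmermann*, Bull. London Math. Soc. 37 (2005), 361–372.

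[RV] I. Reiten, M. Van den Bergh, *Noetherian hereditary abelian categories satisfying Serre duality*, J. Amer. Math. Soc. 15 (2002), 295–366.

[Sm] K. Schmidt, *Auslander–Reiten theory for simply connected differential graded algebras*, dissertation, Paderborn, 2007; arXiv:0801.0651.

[Sn] O. M. Schnürer, *Perfect derived categories of positively graded DG algebras*, arXiv:0809.4782.

[T] R. Tomonaga, *Auslander correspondence for higher stable dg categories and cluster Morita theory*, arXiv:2608.30740.
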